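# No macroscopic avalanche in the planar random field Ising model, and spanning avalanches in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature Glauber evolution of the random field Ising model, the standard model of hysteresis and Barkhausen noise. On $\mathbb Z^2$ we prove that, for every disorder strength, the magnetization curve is continuous, every avalanche is finite, and no avalanche on a large torus flips a positive fraction of the spins. This settles the planar case of a problem of Ding, Yang and Zhuang. In every dimension $d\ge3$ and at weak disorder, we prove that boundary conditions are felt at infinite distance, and that a single avalanche spans the torus.

## 1. Introduction

Let $(h_v)_{v\in\mathbb Z^d}$ be independent standard Gaussian variables and let $\epsilon>0$. All spins start at $-1$, and the external field $M$ increases from $-\infty$ to $\infty$. The spin at $v$ flips to $+1$, permanently, as soon as
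$$M+\epsilon h_v+\sum_{u\sim v}\sigma_u\ge0 .$$
At each value of $M$, all possible flips are made. Let $P(M)$ be the resulting set of plus spins, and put $m(M)=\mathbb P(0\in P(M))$.

The flipping time of $v$ is $T_v=\inf\{M:v\in P(M)\}$. An *avalanche* is a connected component of a level set of $T$. The same definitions apply on the torus $\mathbb T_N^d$. There each level set is almost surely a single avalanche, because the flips at any given time are started by only one site.

Let $\Lambda_n(x)=x+[-n,n]^d$ and $\Lambda_n=\Lambda_n(0)$. Run the evolution in $\Lambda_n$ twice, once with all outside spins fixed at $+1$ and once with them fixed at $-1$. The *boundary influence* $\Delta_n(M)$ is the probability that the two runs disagree at the origin at time $M$.

### Previous results

Sethna et al. [17] introduced the model. They predicted that below a critical disorder $\epsilon_c(d)$ the curve $m$ jumps, through a macroscopic avalanche. Such a jump occurs on regular trees of degree at least four [5], and simulations give $\epsilon_c(3)\approx2.16$ [15].

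The planar case has been disputed since the 1990s. Large simulations were interpreted as giving $\epsilon_c(2)\approx0.54$ [18], while [7, 10, 12] support the value $0$.

The rigorous state of the art on $\mathbb Z^d$ is due to Ding, Yang and Zhuang [6]. Put $c_d=2\sqrt d/(1+\sqrt d)$. They proved that, as $\epsilon\to0$,

- $m(M)\to0$ for $M<c_d$ and all $d\ge2$;
- $m(M)\to1$ for $M>c_d$ and $d\in\{2,3\}$.

They also observed that there is no macroscopic avalanche for large $\epsilon$. Their Problem 5.4 asks whether there is one for small $\epsilon$, and whether there is a transition in the dimension.

For equilibrium states the corresponding questions are settled [2, 4, 6, 13]. Those proofs compare energies or free energies. They do not apply to the metastable states reached by the Glauber evolution.

### New results

**Theorem 1.** Let $d=2$ and let $\epsilon>0$ be arbitrary.

(a) For every $M$, $\Delta_n(M)\to0$ as $n\to\infty$.

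(b) The function $m$ is continuous on $\mathbb R$.

(c) The size of the largest avalanche on $\mathbb T_N^2$, divided by $N^2$, tends to $0$ in probability.

(d) Almost surely, all avalanches on $\mathbb Z^2$ are finite.

The same holds for any atomless law of $h_v$ whose support is unbounded above and below.

**Theorem 2.** Let $d\ge3$. There are $M_0<c_d$ and $\epsilon_0>0$ with the following properties.

(a) For every $M\in[M_0,c_d)$, we have $\inf_n\Delta_n(M)\to1$ as $\epsilon\to0$.

(b) Fix $\epsilon<\epsilon_0$. With probability tending to $1$ as $N\to\infty$, some avalanche on $\mathbb T_N^d$ has $\ell^\infty$-diameter at least $N/2-N^{o(1)}$ and contains at least $N^{2-o(1)}$ sites.

Thus $\epsilon_c(2)=0$, and parts (a) of the two theorems establish a transition in the dimension.

For large $\epsilon$, all avalanches on the torus have $O(\log N)$ sites with high probability, since the argument of [6, Section 3.1] applies unchanged. The torus has diameter $\lfloor N/2\rfloor$. So Theorem 2(b) proves a disorder-driven transition from microscopic to system-spanning avalanches for $d\ge3$.

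We do not prove that the avalanche in Theorem 2(b) contains a positive fraction of the spins. That part of Problem 5.4 remains open for $d\ge3$. We also give no rate of convergence in Theorem 1.

Two remarks show that Theorem 1 is delicate.

- **A tail assumption is needed.** Suppose $\epsilon h_v$ is uniform on $[-a,a]$ with $a<1$. Then the first flip triggers all the others, and $m$ jumps from $0$ to $1$.
- **The convergence starts extremely late.** Fix $M\in(c_2,2)$. With minus boundary condition, the evolution is dominated by two-neighbour bootstrap percolation with initial density $e^{-\Theta(\epsilon^{-2})}$. By [1] and [6], $\Delta_n(M)\to1$ as $\epsilon\to0$ even for $n=\lfloor\exp\exp(c\epsilon^{-2})\rfloor$, where $c=c(M)>0$.

### Method

In the plane we study *barriers*, which are directed curves that plus spins cannot cross from left to right. Two barriers that meet cannot in general be concatenated. We show that canonically chosen barriers can be joined by freezing one spin, at a cost independent of the scale. Gluing by local modification is in the spirit of [8].

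We then prove a weak Russo–Seymour–Welsh alternative for barriers. It uses a standard chaining of arches (compare [14, Lemma 1]) and the shortest-crossing argument of Bollobás and Riordan [3].

For $d\ge3$ we find a two-dimensional plane of directions in which a large set of minus spins can have no extreme point. Such a set cannot shrink away gradually, so it must collapse in one avalanche.

## 2. Thresholds and stable sets

At fixed $M$ the model is bootstrap percolation with random thresholds (see [16]). Let $r_v$ be the least $j\in\{0,\dots,2d\}$ with $M+\epsilon h_v+2j-2d\ge0$, and let $r_v=\infty$ if there is none. A site flips once it has at least $r_v$ plus neighbours. Call $v$ a *seed* if $r_v=0$ and *frozen* if $r_v=\infty$.

Write $P$ for the final plus set. For finite $W$, let $P_W$ and $P^W$ be the sets of sites of $W$ that flip when the outside of $W$ is fixed at minus and at plus, respectively. Then $P_W\subset P\cap W\subset P^W$, and $P_{\Lambda_n}\uparrow P$.

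A set $S$ is *stable* if every $v\in S$ has fewer than $r_v$ neighbours outside $S$. Unions of stable sets are stable, and so are connected components of stable sets. No site of a stable set can be the first of that set to flip. Hence $P^c$ is the largest stable set, and $W\setminus P^W$ is the largest stable subset of $W$. It follows that
$$\Delta_n=\mathbb P\big(0\in P^{\Lambda_n}\setminus P_{\Lambda_n}\big)\ \downarrow\ \mathbb P\big(0\notin P,\text{ and $0$ lies in no finite stable set}\big).\tag{1}$$

Theorem 1 follows from a result about arbitrary thresholds.

**Theorem 3.** Let $(r_v)_{v\in\mathbb Z^2}$ be i.i.d. with values in $\{0,1,2,3,4,\infty\}$. Suppose that $\mathbb P(r_v=0)>0$ and $\kappa:=\mathbb P(r_v=\infty)>0$. Then almost surely every site outside $P$ lies in a finite stable set.

*Proof of Theorem 1.* Part (a) follows from (1) and Theorem 3.

(b) By (a),
$$m(M)=\sup_n\mathbb P(0\in P_{\Lambda_n})=\inf_n\mathbb P(0\in P^{\Lambda_n}).$$
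Each of these finite-volume probabilities is continuous in $M$. So $m$ is both lower and upper semicontinuous.

(c) Fix $M$ and $n$. On a large torus, the indicator that $v$ is plus lies between the indicators of $v\in P_{\Lambda_n(v)}$ and $v\in P^{\Lambda_n(v)}$. By the law of large numbers and (a), the plus density at time $M$ tends to $m(M)$ in probability.

The density is monotone in $M$, and $m$ is continuous with limits $0$ and $1$ at $-\infty$ and $+\infty$. The convergence is therefore uniform in $M$, and the largest jump of the density tends to $0$.

(d) The law of $P(M)$ is invariant under lattice symmetries, ergodic under each translation, and positively associated by Harris's inequality. Gandolfi, Keane and Russo [9] proved that if such a subset of $\mathbb Z^2$ has an infinite component, then its complement has none.

Let $M_c$ be the infimum of the $M$ for which $P(M)$ almost surely has an infinite component. Suppose an infinite avalanche occurs at time $t$. Then there is an infinite plus component at every rational time above $t$, and an infinite minus component at every rational time below $t$. Almost surely this forces $t=M_c$. But $M_c$ is deterministic, and $\mathbb P(T_v=M_c)=0$ for every $v$ by (b). ∎

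The argument for (b) also shows that the final density of polluted bootstrap percolation [11] on $\mathbb Z^2$ is continuous in the densities of occupied and closed sites, wherever both are positive.

## 3. Barriers

In Sections 3 and 4 we assume the hypotheses of Theorem 3, and all distances are $\ell^\infty$-distances.

Draw each site as a unit square. Shift coordinates so that the corners of the squares, called *vertices*, are the integer points. A rectangle with integer corners is identified with the set of sites inside it. *Walks* run along vertices, and *paths* run along sites. The *span* of a walk is the distance between its endpoints.

An *arrow* is an ordered pair $(u,v)$ of neighbouring sites, with *tail* $u$ and *head* $v$. We draw it as the common side of the two squares, directed so that the head is on its right. Thus every step of a walk is an arrow, and the four arrows with head $v$ run clockwise around $v$.

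For an integer $s\ge1$ define the *background*
$$B_s=\bigcup_xP_{\Lambda_{4s}(x)}\subset P .$$
Every $v\in B_s$ has at least $r_v$ neighbours in $B_s$. Freezing sites outside $B_s$ does not change $B_s$.

A set $E$ of arrows is *blocking* if every head $v$ of an arrow of $E$ satisfies
$$\#\{u\sim v:\ u\in B_s\text{ or }(u,v)\in E\}<r_v.\tag{2}$$
An *$s$-barrier*, or simply a barrier, is a walk whose arrows form a blocking set. The following facts are immediate.

- The heads of a barrier lie outside $B_s$.
- Subwalks and loop-erasures of barriers are barriers.
- An $s'$-barrier is an $s$-barrier whenever $s\le s'$.
- Raising thresholds preserves barriers.
- Whether a walk is an $s$-barrier depends only on the thresholds within distance $8s+2$ of it.
- The law of the set of barriers is invariant under translations and rotations of the lattice. It is also invariant under a reflection followed by reversal of the walks.

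A *quad* $Q=(U,a,b)$ is a rectangle $U$ with two disjoint closed boundary arcs $a,b$ whose endpoints are vertices. A *crossing* of $Q$ is a barrier from $a$ to $b$ with all its heads in $U$. Let $C(Q)$ be the event that a crossing exists.

**Lemma 4 (canonical crossing).** On $C(Q)$ one can choose a crossing $\Gamma_Q$, as a function of the thresholds, with the following property. Let $Z$ be a set of sites outside $B_s$, each of which is a head of $\Gamma_Q$ or lies outside $U$. Then freezing $Z$ does not change $\Gamma_Q$.

*Proof.* Let $\lambda$ be the clockwise boundary arc from $a$ to $b$, and let $\lambda'$ be the clockwise arc from $b$ to $a$. The steps of $\lambda$ have their heads in $U$; call them *entry arrows*. An *exit site* is a site of $U$ with a side on $\lambda'$.

We grow a set $X\subset U$, starting from the empty set. An arrow with head in $U$ is *wet* if it is an entry arrow or its tail is in $X$. Add a site $v$ to $X$ whenever it is the head of a wet arrow and
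$$\#\{u\sim v:\ u\in B_s\text{ or }(u,v)\text{ is wet}\}\ge r_v .$$
When the growth stops, let $E$ be the set of wet arrows whose head is not in $X$. By construction, $E$ is blocking.

*If a crossing $\gamma$ exists, then $X$ contains no exit site.* Let $Y$ be the set of sites of $U$ from which some path in $U$ reaches an exit site without passing from the tail to the head of an arrow of $\gamma$. By definition, every arrow from $U\setminus Y$ into $Y$ belongs to $\gamma$. So does every entry arrow with head in $Y$, since a path from $\lambda$ to $\lambda'$ must cross $\gamma$ from left to right.

Suppose $v$ were the first site of $Y$ added to $X$. All the arrows into $v$ that are wet at that moment would belong to $\gamma$, contradicting (2). Hence $X\cap Y=\emptyset$. Since $Y$ contains all exit sites, the claim follows.

*If $X$ contains no exit site, then $E$ contains a crossing.* Add to $\lambda$ the counterclockwise boundaries of all sites of $X$, cancelling opposite steps. The result is a unit flow from $a$ to $b$, made of the arrows of $E$ and of steps along $a\cup b$. It contains a walk from $a$ to $b$. A minimal subwalk from $a$ to $b$ uses only arrows of $E$.

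Choose $\Gamma_Q$ inside $E$ by a fixed rule. Freezing $Z$ changes neither $B_s$ nor $X$, because $Z$ is disjoint from both. So it does not change $E$ or $\Gamma_Q$. ∎

Let $F_n$ be the event that every site of $[-n,n]^2\setminus P$ lies in a finite stable set. Let $\phi_s$ be the probability that an $8s\times2s$ rectangle has an $s$-barrier crossing from a given short side to the other. By rotation invariance, $\phi_s$ does not depend on the direction.

**Lemma 5 (gluing).**

(a) Let $a_1,a_2,b_1,b_2$ be disjoint arcs on the boundary of a rectangle $U$, in this cyclic order or its reverse. Then
$$\mathbb P(C(U,a_1,b_2))\ge\kappa\,\mathbb P(C(U,a_1,b_1))\,\mathbb P(C(U,a_2,b_2)).$$

(b) We have $\mathbb P(F_{2s})\ge(\kappa\phi_s)^4$.

*Proof.* Say that a segment of one barrier is *linked* to a segment of another if one of the following holds:

- the last vertex of the first segment is the first vertex of the second;
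- these two vertices are corners of a site $z$ that is a head of both barriers.

In the second case we join the segments by going clockwise around $z$, and we call $z$ the *link site*. Segments may have length zero.

Suppose two linked segments have a common head $z$. Stop the first just before an arrow with head $z$, and start the second just after such an arrow. This gives linked segments of smaller total length. We call this operation *shortening*.

(a) Let $A$ be the event that both quads are crossed, and let $\Gamma_1,\Gamma_2$ be their canonical crossings. They share a vertex, since their endpoints alternate on the boundary.

Choose an initial segment of $\Gamma_1$ linked to a final segment of $\Gamma_2$, with least total length. Break ties by a fixed rule. Let $Z$ be the set of link sites, so that $|Z|\le1$. Shortening is impossible, so the two segments have no common head. If $Z$ is frozen, the joined walk therefore satisfies (2), and it is a crossing from $a_1$ to $b_2$.

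By Lemma 4, freezing $Z$ preserves both $A$ and the value of $Z$. For a deterministic set $Z_0$, conditioning on the thresholds outside $Z_0$ thus gives
$$\mathbb P(A,\ Z=Z_0,\ Z_0\text{ is frozen})\ge\kappa^{|Z_0|}\,\mathbb P(A,\ Z=Z_0).\tag{3}$$
Sum over $Z_0$, and bound $\mathbb P(A)$ below by Harris's inequality.

(b) Let $U_1=[-4s,4s]\times[2s,4s]$, to be crossed from west to east. Let $U_2,U_3,U_4$ be its successive clockwise quarter-turns about the origin. Indices are taken mod $4$. The event $A$ that all four are crossed has probability at least $\phi_s^4$. Let $\Gamma_1,\dots,\Gamma_4$ be the canonical crossings.

A final part of $\Gamma_i$ and an initial part of $\Gamma_{i+1}$ cross the square $U_i\cap U_{i+1}$ in perpendicular directions, so they meet. Hence there are segments of $\Gamma_1,\dots,\Gamma_4$, each linked to the next cyclically. Choose such segments with least total length, by a fixed rule, and let $Z$ be the set of link sites.

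Consecutive segments have no common head, by shortening. Opposite segments have none because $U_i\cap U_{i+2}=\emptyset$. Each link site is a head of two of the crossings and lies outside the other two rectangles. So Lemma 4 applies to all four quads, and (3) holds with $|Z_0|\le4$.

With probability at least $\kappa^4\phi_s^4$ we thus obtain a closed barrier $\gamma$ in $[-4s,4s]^2$. Its $i$th segment runs inside $U_i$ from one corner square to the next. Therefore $\gamma$ winds once clockwise around $(-2s,2s)^2$.

Let $W$ be the set of sites around which $\gamma$ has clockwise winding number at least $1$. Every arrow from $W^c$ into $W$ is a step of $\gamma$. Choose a box $\Lambda=\Lambda_{4s}(x)$ containing $[-4s,4s]^2$, and put $S=W\setminus P_\Lambda$. We check that $S$ is stable. Let $v\in S$.

- If $v$ is a head of $\gamma$, apply (2) and the inclusion $P_\Lambda\subset B_s$.
- Otherwise all neighbours of $v$ lie in $W$. Fewer than $r_v$ of them lie in $P_\Lambda$, because $v\in\Lambda\setminus P_\Lambda$.

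So $S$ is a finite stable set containing $[-2s,2s]^2\setminus P$. ∎

## 4. Proof of Theorem 3

The events $F_n$ decrease, and their intersection is translation invariant. By ergodicity it suffices to show that $\lim_n\mathbb P(F_n)>0$. Assume for a contradiction that
$$\mathbb P(F_n)\to0.\tag{4}$$
By Lemma 5(b), $\phi_s\to0$. We first show that barriers must then be very crooked. We then deduce that they are unlikely to exist at all.

Fix $K=200$ and $J=K^3$, and put $D_s=[-2Ks,2Ks]^2$. The *grid lines* are the vertical lines whose first coordinate is in $s\mathbb Z$. A *strip* is the region between two grid lines at distance $s$ or $2s$.

A *chord* is an $s$-barrier with both endpoints on the boundary of a strip and all its other vertices in the interior of that strip. The endpoints may be on the same side or on opposite sides. The *rise* of a walk is the absolute difference between the heights of its endpoints.

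**Lemma 6.** The probability that $D_s$ contains a chord with rise at least $4s/J$ tends to $0$ as $s\to\infty$.

*Proof.* Let $s\ge J$, and put $t=\lfloor s/J\rfloor$ and $I_j=[jt,(j+1)t]$. The number of choices for the strip, and for the sides and intervals $I_j$ containing the endpoints, is bounded uniformly in $s$. By translation and rotation invariance, it suffices to bound the probability $\beta$ of the following event:

> There is a barrier with heads in a given strip, from $\{x\}\times I_0$ to $\{x'\}\times I_k$.

Here $k\ge4$, and $x,x'$ are sides of the strip, possibly equal.

Reflect in the horizontal line that exchanges $I_0$ and $I_k$, and reverse the walk. This shows that a barrier from $\{x'\}\times I_0$ to $\{x\}\times I_k$ also exists with probability $\beta$. So for each $y\in\{x,x'\}$ there is $y'\in\{x,x'\}$ such that, for every $j$, a barrier from $\{y\}\times I_j$ to $\{y'\}\times I_{j+k}$ exists with probability $\beta$.

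For $l\ge4$, the four arcs
$$\{x\}\times I_0,\qquad\{y\}\times I_{l-2},\qquad\{y\}\times I_l,\qquad\{y'\}\times I_{l+k-2}$$
are disjoint and in cyclic order. Apply Lemma 5(a) in a truncation of the strip, and let the truncation grow. This extends a barrier ending in $I_l$ to one ending in $I_{l+k-2}$, at the cost of a factor $\kappa\beta$ in probability.

After $8J$ extensions the barrier runs from height at most $t$ to height at least $t+16Jt\ge t+8s$. It then contains a lengthwise crossing of a fixed $2s\times8s$ rectangle. Therefore $\kappa^{8J}\beta^{8J+1}\le\phi_s$, which tends to $0$. ∎

Let $G_s$ be the event that the following two conditions hold, together with their analogues with the coordinates exchanged:

- $D_s$ contains no chord with rise at least $4s/J$;
- no $2s\times8s$ rectangle that meets $D_s$ and has corners in $s\mathbb Z^2$ has a lengthwise crossing.

By Lemma 6 and a union bound, $\mathbb P(G_s)\to1$.

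**Lemma 7.** On $G_s$, every $s$-barrier in $D_s$ with span at least $40s$ contains $J$ non-overlapping subwalks, each with span at least $s$.

*Proof.* By symmetry, assume that the rise is at least $40s$. Let $\tau_0$ be the first time the barrier is on a grid line. Let $\tau_1<\dots<\tau_k$ be the successive times at which it reaches a grid line different from the one last visited.

These times cut the barrier into pieces. Each piece lies, apart from its endpoints, in the interior of a strip of width $2s$. By the second condition in $G_s$, each piece has rise less than $9s$. In particular $\tau_0$ and $\tau_1$ exist. We use this bound for three pieces: the one before $\tau_0$, the one from $\tau_0$ to $\tau_1$, and the one after $\tau_k$.

Now let $1\le i<k$. Let $\tau'$ be the last time before $\tau_i$ at which the barrier is on the grid line of time $\tau_{i-1}$. The subwalk from $\tau'$ to $\tau_i$ is a chord of a strip of width $s$. The subwalk from $\tau'$ to $\tau_{i+1}$ is a chord of the strip of width $2s$ centred on the line of time $\tau_i$. Both have rise less than $4s/J$. So the piece from $\tau_i$ to $\tau_{i+1}$ has rise less than $8s/J$.

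Summing over the pieces gives $40s\le27s+8(k-1)s/J$, so $k\ge J$. Each piece between consecutive times $\tau_i$ has span at least $s$. ∎

For $x\in s\mathbb Z^2$, let $\ell_s(x)$ be the least length of an $s$-barrier that starts within distance $s$ of $x$ and has span at least $s$. Put $\ell_s(x)=\infty$ if there is none.

A shortest such barrier is self-avoiding and stays within distance $s$ of its starting point. So $\ell_s(x)\le9s^2$ whenever it is finite. Moreover, $\ell_s(x)$ depends only on the thresholds within distance $12s$ of $x$.

**Lemma 8.** For every $\eta>0$ there is $s\ge2$ with $\mathbb P(\ell_s(0)<\infty)\le\eta$.

*Proof.* We may assume $\eta\le10^{-13}$. Let $g>0$, and suppose that $G_s$ holds and $\ell_{Ks}(0)\le Jg$. A shortest barrier realizing $\ell_{Ks}(0)$ lies in $D_s$, and it is also an $s$-barrier.

Apply Lemma 7 to its shortest initial segment of span $40s$, and to its shortest final segment of span $40s$. Each of these contains a subwalk with span at least $s$ and length at most $g$. Hence there are $x,y\in s\mathbb Z^2\cap D_s$ with
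$$\ell_s(x)\le g,\qquad\ell_s(y)\le g,\qquad|x-y|\ge(K-82)s>24s .$$
For fixed such $x,y$, the two events are independent. There are at most $(5K)^4=10^{12}$ pairs. Thus
$$\mathbb P(\ell_{Ks}(0)\le Jg)\le10^{12}\,\mathbb P(\ell_s(0)\le g)^2+\mathbb P(G_s^c).\tag{5}$$

Choose $s_0\ge2$ so that $\mathbb P(G_s^c)\le\eta/2$ for all $s\ge s_0$, and put $s_j=K^js_0$. Since $\mathbb P(\ell_{s_0}(0)\le1)=0$, induction with (5) gives
$$\mathbb P(\ell_{s_j}(0)\le K^{3j})\le\eta\qquad\text{for all }j.$$
For large $j$ we have $K^{3j}\ge9s_j^2$, and then this is the probability that $\ell_{s_j}(0)$ is finite. ∎

*End of the proof of Theorem 3.* Take $\eta=16^{-49^2}$ and fix $s$ as in Lemma 8. Call $x\in s\mathbb Z^2$ *active* if $\ell_s(x)<\infty$.

Consider a barrier from a given vertex with span at least $n$. Rounding its vertices to $s\mathbb Z^2$ gives a sequence of $k=\lceil n/s\rceil-2$ distinct active points. The first point is prescribed, and consecutive points are at distance $s$. Among any $k$ points of $s\mathbb Z^2$, at least $k/49^2$ are at mutual distances greater than $24s$. So such a barrier exists with probability at most $8^k\eta^{k/49^2}=2^{-k}$.

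Let $E_n$ be the event that no barrier starts at a vertex $x$ with $|x|\ge n$ and has span at least $|x|$. By the last estimate, we can fix $n$ with $\mathbb P(E_n)>0$. Lowering thresholds preserves $E_n$. By Harris's inequality, with positive probability $E_n$ holds and all sites of $[-n,n]^2$ are seeds.

We claim that on this event $P^c$ has no infinite component. Suppose $S$ is one. The set of arrows from $S^c$ into $S$ is blocking, because $S$ is stable and disjoint from $B_s$. This set has equal in-degree and out-degree at every vertex. It therefore splits into closed walks and bi-infinite walks, with each arrow used once. Bi-infinite walks are excluded by $E_n$.

Take a path that starts in $[-n,n]^2$, reaches $S$, and then goes to infinity inside $S$. Its signed number of crossings with these arrows is $1$. So one of the closed walks winds around the starting site.

This walk avoids $(-n,n)^2$, since its steps are sides of minus sites. It therefore meets both halves of the horizontal axis at distance at least $n$ from the origin. This contradicts $E_n$ and proves the claim.

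By ergodicity, almost surely all components of $P^c$ are finite. They are stable, so $\mathbb P(F_n)=1$ for every $n$. This contradicts (4). ∎

## 5. Dimensions three and higher

Fix $d\ge3$. In this section distances are Euclidean unless stated otherwise, and the constants $c,C$ depend only on $d$. The notation of Sections 3 and 4 is no longer used.

Put $\eta=1/(100d)$, and define $M_0\in(0,c_d)$ by $M_0^2=(d-\eta)(2-M_0)^2$. Thresholds and stability refer to time $M_0$, and $\epsilon$ is sufficiently small. A set that is stable at a later time is also stable at time $M_0$.

Call $v$ *soft* if $r_v\le d-1$ and *hard* if $r_v\ge d+1$. These events have probabilities
$$p=\mathbb P(M_0+\epsilon h_v\ge2),\qquad q=\mathbb P(M_0+\epsilon h_v<0).$$
Gaussian tail estimates give, as $\epsilon\to0$,
$$p\to0,\qquad q=p^{d-\eta+o(1)},\qquad\mathbb P(r_v\ge d+2)\le q^2 .$$

### 5.1 A local step inside a stable set

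Set
$$\tau=p^{2\eta},\qquad b=\lceil p^{-1}\log^2p\rceil,\qquad J=200d,\qquad w=2(J+1)b,\qquad L_0=dw .$$
Define the plane
$$V=\big\{\big(\tau(\alpha+\beta),\ \alpha+2\beta,\ \dots,\ \alpha+d\beta\big):\ \alpha,\beta\in\mathbb R\big\}.$$

Every unit vector $\xi\in V$ has two distinct coordinates $i,i'$ such that
$$|\xi_i|\le\min(|\xi_{i'}|,C\tau),\qquad|\xi_{i'}|\ge c\tau,\qquad|\xi_j|\ge c\quad\text{for }j\ne i,i'.\tag{6}$$
Indeed, $d\ge3$ implies $c\le|(\alpha,\beta)|\le C$. So at most one of the numbers $|\alpha+j\beta|$, $1\le j\le d$, is below a small constant. Let $j_0$ minimize $|\xi_j|$ over $j\ge2$. Then (6) holds with $\{i,i'\}=\{1,j_0\}$, ordered so that $|\xi_i|\le|\xi_{i'}|$.

A *plate* is a box centred at a site, with half-width $w$ in two coordinate directions and half-width $C_0\tau w$ in the others. Here $C_0=C_0(d)$ is a large constant. A box is *clean* if:

- every axis-parallel segment of $b$ sites in it contains a soft site;
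- it contains at most $J$ hard sites, no two on an axis-parallel line;
- it contains no site with threshold at least $d+2$.

Consider a plate with all its sides doubled. Its volume $\nu$ satisfies $\nu q\le C\tau^{d-2}w^dq\le p^{\eta-o(1)}$. It therefore fails to be clean with probability at most
$$d\nu e^{-pb}+(\nu q)^{J+1}+C\nu wq^2\le p^{2-o(1)}.\tag{7}$$

**Lemma 9.** There is $\theta_0=c\tau$ with the following property. Let $S$ be stable, let $x\in S$, and suppose that all plates centred at $x$ are clean. Then for every unit vector $\xi\in V$ there is $y\in S$ with
$$|y-x|\le L_0,\qquad\xi\cdot(y-x)\ge\theta_0L_0 .$$

*Proof.* Take $i,i'$ from (6). Let $\Pi$ be the plate at $x$ that is wide in these two directions. The *forward neighbours* of a site $v$ are the $d-1$ sites $v+\operatorname{sign}(\xi_j)e_j$ with $j\ne i$. Call $v\in S$ *exposed* if none of its forward neighbours is in $S$.

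Stability has three consequences for an exposed site $v$:

- it is not soft;
- if one of $v\pm e_i$ is outside $S$, then $v$ is hard;
- if both of $v\pm e_i$ are outside $S$, then $r_v\ge d+2$.

Let $y\in S\cap\Pi$ satisfy $|y_i-x_i|\le(J+1)b$. Search from $y$ in the direction $e_i$ or $-e_i$, continuing as long as the current site is an exposed site of $S$. Since $\Pi$ is clean, the search stops within $b$ steps. Either it finds a non-exposed site of $S$, or it leaves $S$ from a hard site.

The second outcome cannot occur in both directions. That would require two hard sites on a line, or a threshold of at least $d+2$. If the line has no hard site in $\Pi$, the second outcome occurs in neither direction.

Starting at $x$, repeat the following two moves until $\Pi$ is left.

1. Move along the current $e_i$-line to a non-exposed site of $S$ found by such a search. If the line has no hard site in $\Pi$, search towards the hyperplane $\{y_i=x_i\}$.
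2. Move to a forward neighbour in $S$.

No line is visited twice. The offset $|y_i-x_i|$ grows by at most $b$ on each of the at most $J$ lines with a hard site. On any other line, the new offset is at most the maximum of the old offset and $b$. So the offset never exceeds $(J+1)b=w/2$.

The final site $y$ satisfies $|y-x|\le dw$ and
$$\xi\cdot(y-x)\ge\sum_{j\ne i}|\xi_j|\,|y_j-x_j|-|\xi_i|\,w/2 .$$
If we left $\Pi$ in direction $i'$, this is at least $|\xi_{i'}|w/2\ge c\tau w/2$. Otherwise it is at least $cC_0\tau w-C\tau w/2$, which exceeds $\tau w$ when $C_0$ is large. ∎

### 5.2 Steps at all scales

Choose an even integer $A_0\in[\theta_0^{-4},2\theta_0^{-4}]$, and define
$$\theta_k=2^{-k}\theta_0,\qquad A_k=16^kA_0,\qquad L_{k+1}=A_kL_k,\qquad\rho_k=L_k/\theta_k .$$
Note that $A_k\ge\theta_k^{-4}$. We define bad points and good sites as follows.

- A point $x\in L_0\mathbb Z^d$ is *$0$-bad* if some plate centred within distance $dL_0$ of $x$ is not clean.
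- A point $x\in L_{k+1}\mathbb Z^d$ is *$(k+1)$-bad* if there are two $k$-bad points within distance $2dL_{k+1}$ of $x$ that are more than $6dL_k$ apart.
- A site is *$k$-good* if it is within distance $dL_k$ of a point of $L_k\mathbb Z^d$ that is not $k$-bad.

By induction, whether $x$ is $k$-bad depends only on the thresholds within distance $3dL_k$ of $x$. Let $\delta_k$ be the probability of this event.

There is a family of $C\tau^{-d}$ doubled plates such that every plate in the definition of $0$-bad lies in one of them. So (7) gives $\delta_0\le p$. Independence gives $\delta_{k+1}\le(5dA_k)^{2d}\delta_k^2$.

Put $u_k=(80dA_k)^{2d}\delta_k$. Then $u_{k+1}\le u_k^2$, and $u_0\le Cp^{1-16d\eta}\le\sqrt p$. Hence
$$(80dA_k)^{2d}\,\delta_k\le p^{2^{k-1}}\qquad\text{for all }k\ge0.\tag{8}$$

Let $S$ be a set of sites and let $\xi\in V$ be a unit vector. A *$k$-step* from $y\in S$ in direction $\xi$ is a move to a site $y'\in S$ with
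$$|y'-y|\le L_k,\qquad\xi\cdot(y'-y)\ge\theta_kL_k .$$

**Steering.** Let $\pi$ be the orthogonal projection onto $V$, and fix a target $a\in V$. Suppose that $D=|\pi y-a|\ge\rho_k$. A $k$-step in direction $(a-\pi y)/D$ gives
$$|\pi y'-a|^2\le D^2-2D\theta_kL_k+L_k^2\le(D-\theta_kL_k/2)^2 .$$
So, provided the required steps exist, we can *steer* to a site whose projection is within $\rho_k$ of $a$. The total distance travelled is at most $2D/\theta_k$, and the projection stays within distance $D$ of $a$.

**Lemma 10.** Let $S$ be a connected stable set. If $k\ge1$, assume also that $\operatorname{diam}S\ge L_k$. Then from every $k$-good site $y\in S$ there is a $k$-step in every unit direction $\xi\in V$.

*Proof.* The case $k=0$ is Lemma 9. Assume the statement for $k$, and write $L,\theta,A,\rho$ for $L_k,\theta_k,A_k,\rho_k$. Let $\operatorname{diam}S\ge AL$, and let $y\in S$ be $(k+1)$-good.

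By the definitions, the sites within distance $AL$ of $y$ that are not $k$-good are at mutual distances at most $8dL\le\rho$. They therefore lie in a ball of radius $\rho$ about some point $z$. Call this ball the *obstacle*.

Starting from $y$, try to take $A/2$ successive $k$-steps in direction $\xi$. If we never land in the obstacle, the result is a $(k+1)$-step. Suppose we do land in it. We claim that there is $z'\in S$ with
$$\xi\cdot(z'-z)>\rho,\qquad|z'-z|\le500\,\theta^{-3}L\le AL/4.\tag{9}$$

Given the claim, jump to $z'$ and take the remaining steps from there. The jump increases the $\xi$-coordinate, and the later steps cannot return to the obstacle. The total gain in direction $\xi$ is at least $\theta AL/2$, and the total displacement is at most $AL$. This is a $(k+1)$-step.

It remains to prove (9). All sites used below are within $500\theta^{-3}L$ of $z$, and hence within $AL$ of $y$. So those outside the obstacle are $k$-good.

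*First we move the projection away from $\pi z$.* The set $S$ is connected, meets the obstacle, and has diameter at least $AL$. So it contains a site $v$ with
$$30\rho/\theta\le|v-z|\le30\rho/\theta+1 .$$
From $v$, take $\lceil10\theta^{-2}\rceil$ $k$-steps in the direction of $\pi(v-z)$, or in any fixed direction of $V$ if this vector is zero. These steps travel at most $11\rho/\theta$, so they avoid the obstacle. They end at a site $v'$ with $|v'-z|\le42\rho/\theta$ and
$$R:=|\pi(v'-z)|\ge10\rho .$$

*Then we move the projection around $\pi z$.* Consider the circle in $V$ with centre $\pi z$ and radius $R$. Divide a shortest arc from $\pi v'$ to $\pi z+R\xi$ into ten equal parts, and steer to their endpoints in turn.

Each stage starts with the projection at distance at most $R/3+\rho\le R/2$ from its target. So the projection stays at distance at least $R/2>\rho$ from $\pi z$, and all the required steps exist. The distance travelled is at most $10R/\theta\le420\theta^{-3}L$. The final site $z'$ satisfies $\xi\cdot(z'-z)\ge R-\rho>\rho$. This proves (9). ∎

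**Corollary 11.** The origin lies in a finite stable set with probability at most $2\sqrt p$.

*Proof.* Suppose it does. Then it lies in a finite connected stable set $S$. Let $k\ge0$ be least with $\operatorname{diam}S<L_{k+1}$, and fix a unit vector $\xi\in V$. By Lemma 10, a site of $S$ maximizing $\xi\cdot y$ is not $k$-good. So there is a $k$-bad point within distance $2dL_{k+1}$ of the origin. By (8), the probability of this for some $k$ is at most $\sum_{k\ge0}p^{2^{k-1}}\le2\sqrt p$. ∎

### 5.3 Proof of Theorem 2

We use two results of Ding, Yang and Zhuang. Fix $M<c_d$.

**(D1)** We have $m(M)\to0$ as $\epsilon\to0$. This is [6, Theorem 1.3(i)].

**(D2)** For small $\epsilon$ there are integers $K\ge2$ and $n_0\ge1$ such that the following holds with $n_j=K^jn_0$. The probability that $P_{\Lambda_{n_j}}$ has a component of $\ell^\infty$-diameter greater than $n_j/10$ is at most $e^{-2^j}$. This is [6, Lemmas 4.3 and 4.7], transferred to the Glauber evolution by Remark 4.11 and the comparison in Section 5.1 of that paper.

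*Proof of (a).* Let $M\in[M_0,c_d)$. By (1) and Corollary 11,
$$\inf_n\Delta_n(M)\ge1-m(M)-2\sqrt p .$$
The right side tends to $1$ as $\epsilon\to0$, by (D1).

*Proof of (b).* Fix a small $\epsilon$, so that in particular $m(M_0)+2\sqrt p\le1/2$. Lift the thresholds and the configurations on the torus periodically to $\mathbb Z^d$.

Let $k$ be least with $p^{2^{k-1}}\le N^{-2d}$. Then $k=O(\log\log N)$, so $L_k$, $\rho_k$ and $\theta_k^{-1}$ are all $N^{o(1)}$. Whether $x\in L_k\mathbb Z^d$ is $k$-bad depends only on $x$ mod $N$. For large $N$ this event still has probability $\delta_k$. By (8), with probability tending to $1$,
$$\text{every site is $k$-good.}\tag{10}$$

*Step 1: with probability tending to $1$, some minus component at time $M_0$ has diameter at least $L_k$.*

Apply (D2) at time $M_0$. Take $n=n_j$, where $j$ is least with $2^j\ge2d\log N$. Then $n=N^{o(1)}$. With probability tending to $1$, no set $P_{\Lambda_n(v)}$ has a component of $\ell^\infty$-diameter greater than $n/10$.

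On this event the torus has no such plus component at time $M_0$ either. To see this, make the flips one at a time. The first such component would lie in $\Lambda_n(v)$, where $v$ is the site just flipped. The flips in a plus component use only sites of that component, so it would be contained in $P_{\Lambda_n(v)}$, a contradiction. For the same reason, every plus site $v$ at time $M_0$ belongs to $P_{\Lambda_n(v)}$.

Now consider the event that $v\notin P_{\Lambda_n(v)}$ and $v$ lies in no stable set of diameter less than $L_k$. It has probability at least $1/2$, and it depends only on the thresholds within distance $N^{o(1)}$ of $v$. By independence, with probability tending to $1$ it holds for some $v$. Such a site is minus, and its minus component has diameter at least $L_k$.

*Step 2: the last large minus component collapses in one avalanche.*

Assume (10) and the conclusion of Step 1. Let $M^*>M_0$ be the first time at which all components of the lifted minus set have diameter less than $L_k$. Just before $M^*$ there is a minus component $S$ with diameter at least $L_k$.

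The set $S$ is stable. By Lemma 10 and (10), it has $k$-steps in every direction of $V$ from every one of its sites. In particular $S$ is infinite.

Every site of $S$ is within distance $L_k+1$ of a site that flips at time $M^*$. Otherwise a path in $S$ of diameter at least $L_k$ would remain minus.

Since $S$ is infinite and connected, two of its sites differ by exactly $\lfloor N/2\rfloor$ in some coordinate. So the avalanche at time $M^*$ has $\ell^\infty$-diameter at least $N/2-N^{o(1)}$ on the torus.

Finally, fix $y\in S$. The disc in $V$ with centre $\pi y$ and radius $\theta_kN/10$ contains at least $c(\theta_kN/\rho_k)^2=N^{2-o(1)}$ targets at mutual distances at least $10\rho_k$. Steer from $y$ to each target, and then move at most $L_k+1$ to a site that flips at time $M^*$.

Each resulting site projects to within $3\rho_k$ of its target, so these sites are distinct. They all lie within distance $N/5+L_k+1<N/4$ of $y$, so they remain distinct on the torus. The avalanche therefore contains at least $N^{2-o(1)}$ sites. ∎
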